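# Time-like Entanglement Entropy in confining backgrounds: the real-time saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex extremal surfaces that compute the time-like entanglement entropy (tEE) of a slab at real time separation $T$ in confining backgrounds. For a class containing the AdS, D-brane and charged solitons, we prove that the unstable Ryu–Takayanagi surface continues through the light cone to a regular branch for $0<T<2T_*$. Here $T_*$ is the time light takes to reach the tip and return. The real part of the area lies below the disconnected value and diverges at $2T_*$, with a coefficient that we compute. Using the rule of Heller, Ori and Serantes, we obtain the phase diagram of the Anabalón–Ross model for all $T$ and the first transition of Witten's model. Both transitions are between connected surfaces. We also show that in these solitons the rule fails to give the conformal short-time limit, for integer ultraviolet dimension $d$, unless $d\equiv2 \pmod 4$.

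## Introduction and General Idea

The Ryu–Takayanagi formula [1] relates the entanglement of spatial regions to bulk geometry, and the tEE of [2] extends it to regions that stretch along time. For space-like slabs in confining backgrounds the answer is well known. There are two connected surfaces and a disconnected one, and the latter dominates beyond a critical width [3].

A similar transition has been proposed for the tEE. Afrasiar, Basak and Giataganas found a critical length by gluing real space-like and time-like surfaces [4]. Nunez and Roychowdhury gave a top-down treatment and found swallowtails in the models of Witten [5] and Anabalón–Ross [6], which they proposed as a signal of confinement [7]. Their curves have real turning points outside the tip, for which $T$ is imaginary, so they coincide with the space-like curves. The later papers [8, 9] allow complex turning points and again report a transition, but do not follow the saddles along the real $T$ axis.

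Heller, Ori and Serantes identified the tEE with the area of complex extremal surfaces [10], and proposed the following rule [11]. One continues through the light cone all the real saddles that exist close to it, including subleading ones, and keeps the one whose area has the smallest real part. We call this the HOS rule. Minimisation of the real part has since been derived in two-dimensional CFTs [12]. In black branes, unrestricted minimisation can conflict with the vacuum limit [10, 13], and the HOS rule was designed to remove that conflict.

The goal of this work is to solve the confining problem at real $T$. We first prove a theorem for a class of backgrounds and then treat the two models of [7]. The statements about existence and area of the saddles do not depend on a selection rule. The statements about dominance use the HOS rule.

In the rest of this section we collect the formulas for a slab. We consider surfaces that are invariant along the slab and wrap the compact directions. With the overall constant set to one, the entropy functional is [7, 8]

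$$S=\int du\,\sqrt{G^2+F^2\,(y'^2-t'^2)} .$$

Here $F$ is real and increases from zero at the tip. Define $P=F^2$ and $dv=G\,du$, and regard $v$ as a function of $P$. For boundary separations $Y$ and $T$, the entropy depends only on $L=\sqrt{Y^2-T^2}$. A connected surface turning at $P=c^2$ has

$$L(c)=2c\int_{c^2}^\infty\frac{v'(P)\,dP}{\sqrt{P(P-c^2)}},\qquad S(c)=2\int_{c^2}^\infty v'(P)\left[\sqrt{\frac{P}{P-c^2}}-1\right]dP-2v(c^2).\tag{1}$$

We have subtracted twice the value of $v$ at the cutoff. The disconnected surface then has $S_{\rm disc}=-2v(0)$. The function $W=S-cL$ obeys

$$dW=-L\,dc,\qquad W(0)=S_{\rm disc},\qquad dS=c\,dL .\tag{2}$$

The references [7, 9, 14] approximate $L$ by $L_{app}=\pi G/F'=2\pi F\,v'(F^2)$. Putting $P=c^2/\sin^2\theta$ in eq.(1) gives the exact relation

$$L(c)=\frac2\pi\int_0^{\pi/2}L_{app}\!\left(F=\frac{c}{\sin\theta}\right)d\theta ,\tag{3}$$

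a form of the Abel transform used in bulk reconstruction [15]. So $L$ decreases with the turning point whenever $L_{app}$ decreases everywhere above that point.

A time-like slab requires $L(c)=iT$ with $T$ real, and hence complex $c$. Along such a family, eq.(2) gives

$$\frac{dS}{dT}=ic,\qquad \frac{d\,\mathrm{Re}\,S}{dT}=-\,\mathrm{Im}\,c .\tag{4}$$

Near the light cone $L$ is small. By eqs.(10) and (11) below there are then three real saddles: the *vacuum* saddle with large $c$, the *tip* saddle with small $c$, and the disconnected one. The HOS rule tells us to rotate $L\to iL$ at small $|L|$ and then increase $T$. The opposite rotation gives the complex conjugate results.

## Time-like Entanglement Entropy for generic confining backgrounds

**The class of backgrounds.** We make two assumptions.

**(H1)** There is a positive measure $\mu$, supported on $s\ge s_0>0$, such that

$$v'(P)=\int\frac{d\mu(s)}{P+s}.$$

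**(H2)** At large $|P|$, $v'$ continues analytically in $\arg P$, and $v'=C\,P^{-\beta}(1+o(1))$ uniformly in sectors of any finite opening. Here $\beta=\frac{d}{2d-2}$, and $d>2$ is the effective ultraviolet dimension.

Both hold for the family

$$v=\frac V2,\qquad P=V^\gamma-mV-(1-m),\qquad \gamma=\frac{2d-2}{d-2},\qquad 0\le m<\gamma ,\tag{5}$$

which has its tip at $V=1$ and $S_{\rm disc}=-1$. Up to normalisation, this family contains:

- the AdS$_{d+1}$ solitons ($m=1$) and their charged versions with $0\le m<1$, where $V=u^{d-2}$;
- the D$p$ solitons with $p=2,3,4$, where $V=u^2$, $m=1$ and $\gamma=(9-p)/2$.

Assumption (H2) follows by inverting eq.(5) at large $V$. To check (H1), note that $\mathrm{Im}\,P'(V)>0$ in the convex sector $0<\arg V<\pi/\gamma$, so $P$ is injective there. The part of the sector where $\mathrm{Im}\,P>0$ is bounded by the real half-line $V\ge V_*=(m/\gamma)^{1/(\gamma-1)}$ and by a curve on which $P$ is real. Since $P\to\infty$ as $V\to\infty$, this region is mapped onto the upper half-plane.

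By reflection, $v'=1/(2P'(V))$ is analytic off $(-\infty,-s_0]$, where $s_0=-P(V_*)>0$. It is positive for $P>-s_0$, has negative imaginary part in the upper half-plane, and vanishes at infinity. These properties characterise Stieltjes functions [16], which proves (H1).

**The width in the complex plane.** Inserting (H1) in eq.(1) and integrating over $P$ gives

$$L(c)=\int\frac{d\mu(s)}{\sqrt s}\;\ell\!\left(\frac c{\sqrt s}\right),\qquad \ell(c)=\frac{4\eta}{\cosh\eta},\qquad \sinh\eta=\frac1c .\tag{6}$$

This continues $L$ through the segment $(0,i\sqrt{s_0})$ into the second quadrant $Q_2$, which corresponds to $\mathrm{Re}\,\eta>0$, $-\pi<\mathrm{Im}\,\eta<-\pi/2$. For $c\in Q_2$ put $k=-c$, which lies in the fourth quadrant $Q_4$. Shifting $\eta$ by $i\pi$ gives $\ell(c)=4\pi ik/\sqrt{1+k^2}-\ell(k)$. Therefore

$$L(c)=2i\,\Pi(k)-L(k),\qquad \Pi(k)=2k\int_0^{k^2}\frac{v'(P)\,dP}{\sqrt{P(k^2-P)}},\tag{7}$$

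where $L(k)$ is the principal branch. We need the behaviour of $L$ on the boundary of $Q_2$.

*Negative real axis.* Here $\Pi(k)$ is real, so $\mathrm{Re}\,L=-L(k)<0$.

*Imaginary axis.* For $0<p<1$ we have

$$\ell(ip)=\frac{2\pi+4i\alpha}{\sinh\alpha},\qquad \cosh\alpha=\frac1p .\tag{8}$$

For $p>1$, both $\eta$ and $\ell(ip)$ are imaginary. Near $c=i$ we have $\ell=(2\pi+4i\nu)/\sinh\nu$ with $\nu=\eta+i\pi/2$. Since $\mathrm{Re}(1/\sinh\nu)\ge0$, the function $\mathrm{Re}\,\ell$ is bounded below, and its lower limit at $i$ is non-negative.

By (H2), $\mu$ has unbounded support. We apply Fatou's lemma to the part $s\le4p^2$ of eq.(6), and use uniform convergence for the rest. This gives

$$\liminf_{c\to ip}\ \mathrm{Re}\,L(c)>0\qquad\text{for every }p>0 .\tag{9}$$

In particular, a real turning point behind the tip, with $c=\pm ip$ and $p^2<s_0$, gives $\mathrm{Im}\,T\neq0$. The real time-like embeddings proposed in [8, 9] are therefore not anchored at real $T$.

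*The origin.* From $\ell\simeq4c\log(2/c)$ we get

$$L=c\left[4v'(0)\log(1/c)+\text{real constant}+o(1)\right].\tag{10}$$

*Infinity.* Define

$$T_*=2\int_0^\infty\frac{v'\,dP}{\sqrt P}=2\int\frac GF\,du,\qquad \zeta=2C\,B(\beta,\tfrac12),\qquad \vartheta=\frac{\pi}{2d-2}.$$

The time $T_*$ is the duration of a radial light ray's round trip to the tip. Eq.(3) and (H2) give

$$L(k)=\zeta\,k^{-1/(d-1)}(1+o(1)).\tag{11}$$

For $\Pi$ we write

$$\Pi-T_*=2\int_0^{k^2}\frac{v'}{\sqrt P}\left[\Big(1-\frac P{k^2}\Big)^{-1/2}-1\right]dP-2\int_{k^2}^\infty\frac{v'}{\sqrt P}\,dP .$$

The contour is the ray through $k^2$, displaced at bounded $|P|$ to avoid the cut. The bounded part contributes $O(k^{-2})$. By (H2), the rest gives $2C\,B(\frac12-\beta,\frac12)\,k^{1-2\beta}(1+o(1))$. Since $B(\frac12-\beta,\frac12)/B(\beta,\frac12)=\tan\pi\beta=-\cot\vartheta$, we find, uniformly in $Q_2$,

$$L(c)=2iT_*-(1+2i\cot\vartheta)\,\zeta\,k^{-1/(d-1)}(1+o(1)).\tag{12}$$

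**From boundary signs to saddles.** The following is a version of Radó's classical argument [17].

**Lemma.** *Let $f$ be holomorphic in a quadrant, whose boundary is split into two open arcs by points $a_1,a_2$ (possibly $0$ or $\infty$). Suppose that $\mathrm{Re}\,f>0$ near every point of one arc and $\mathrm{Re}\,f<0$ near every point of the other. Suppose that near each $a_j$ the function $f$ is bounded, or is $O(|c-a_j|^{-\delta})$ with $\delta<1$ if $a_j\ne0,\infty$. Then $\{\mathrm{Re}\,f=0\}$ is a single analytic curve from $a_1$ to $a_2$. On it $f'\neq0$, and $\mathrm{Im}\,f$ is strictly monotonic.*

*Proof.* By the Phragmén–Lindelöf principle, every component of $\{\mathrm{Re}\,f>0\}$ reaches the positive arc. So this set is connected, and so is $\{\mathrm{Re}\,f<0\}$.

At a zero of $f'$ on the level set, at least four sectors of alternating sign would meet. A path joining two positive sectors would close into a loop around a negative region, which contradicts the maximum principle. The level set therefore consists of disjoint analytic curves. None is closed, and their ends lie at $a_1$ or $a_2$.

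Two such curves would give at least three sign components, so there is only one. It separates the two arcs and hence joins $a_1$ to $a_2$. The Cauchy–Riemann equations give the monotonicity. ∎

**Theorem 1.** *Assume (H1) and (H2). The tip saddle continues to an analytic family $c(T)\in Q_2$ for $0<T<2T_*$, and it is the only solution of $L=iT$ in $Q_2$ on the sheet (6). The function $\mathrm{Re}\,S_{\rm tip}$ decreases strictly from $S_{\rm disc}$ to $-\infty$. As $T\to2T_*$,*

$$S_{\rm tip}\simeq-\frac{i}{d-2}\;\frac{\left[\zeta\,(2\cot\vartheta-i)\right]^{d-1}}{(2T_*-T)^{d-2}} .\tag{13}$$

*In particular, the disconnected surface does not dominate anywhere in this interval.*

*Proof.* The boundary behaviour found above lets us apply the Lemma to $L$, with $a_1=0$ and $a_2=\infty$. We obtain one regular curve, along which $T=\mathrm{Im}\,L$ increases from $0$ to $2T_*$.

By eq.(10), $\log L$ is an invertible function of $\log c$ at small $|c|$. Rotating $\arg L$ from $0$ to $\pi/2$ takes $\arg c$ from $0$ to slightly above $\pi/2$. The tip saddle therefore lands on this curve. Since $\mathrm{Im}\,c>0$, eq.(4) shows that $\mathrm{Re}\,S$ decreases.

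Near the end of the curve, eq.(12) gives

$$k\simeq\left[\frac{\zeta\,(2\cot\vartheta-i)}{2T_*-T}\right]^{d-1}.$$

Its argument is $-(d-1)\arctan(\frac12\tan\vartheta)$, which lies strictly between $-\pi/2$ and $0$. Integrating $dS/dT=-ik$ gives eq.(13) and $\mathrm{Re}\,S\to-\infty$. ∎

The divergence occurs at the time of two round trips, with one reflection at the boundary. It is analogous to the bulk-cone singularities of two-point functions [18].

**Short times.** For the family (5), expanding eq.(1) at large $V$ gives

$$S_{\rm vac}=-\frac{\zeta^{d-1}}{d-2}\,L^{2-d}+O(L^2).$$

There is no constant term, because $S$ equals the turning-point value of $V$ times a power series in $V^{1-\gamma}$ and $V^{-\gamma}$. At $L=iT\to0$, the real part tends to $-\infty$, $0$ or $+\infty$ according as $\cos\frac{\pi(d-2)}2$ is positive, zero or negative. Meanwhile $\mathrm{Re}\,S_{\rm tip}\to-1$ from below. This proves the following.

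**Corollary.** *In the family (5), the HOS rule selects the vacuum saddle at short times if and only if $\cos\frac{\pi(d-2)}{2}>0$. For integer $d$, this means $d\equiv2\pmod4$. Otherwise it selects the tip saddle, and the subtracted tEE stays finite as $T\to0$.*

The competing saddles in [10, 13] are of the vacuum-disconnected type, which the HOS rule discards at short times. The tip saddle is the continuation of a real surface, and the rule keeps it.

## Time-like Entanglement Entropy for two confining models

### Witten's model

In units $R=u_\Lambda=1$, this model has $G=u$ and $F^2=u^5-u^2$ [7]. It is the case $V=u^2$, $m=1$, $d=6$ of eq.(5), and $T_*=\frac23B(\frac16,\frac12)\approx4.86$.

At large turning point $u_0$, the quantities $L\sqrt{u_0}$ and $S/u_0^2$ are power series in $u_0^{-3}$. The vacuum saddle is therefore reached by setting $u_0=e^{-i\pi}r_0$. Substituting $u=-r$ shows that $T$ and $S_{\rm vac}$ are given by the real integrals (1) for

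$$\tilde G=r,\qquad \tilde F^2=r^5+r^2,\qquad v=r^2/2 ,$$

with $c=-i\tilde F(r_0)$. Eq.(4) then gives $dS_{\rm vac}/dT=\tilde F(r_0)>0$. The integrand of $S$ in eq.(1) is positive, so $S_{\rm vac}>-r_0^2$.

By eq.(3), $T$ is an average over $r\ge r_0$ of

$$\tilde L_{app}=\frac{2\pi r\sqrt{1+r^3}}{2+5r^3}.$$

This function vanishes at $r=0$ and at infinity. It has a single maximum, smaller than $1.38$, at $r^3=3/\sqrt5-1<1$. As $r_0$ is lowered from infinity, $T$ therefore grows at least until $r_0=1$, where $T<2\pi\sqrt2/7$. It later reaches a first maximum $T_f<1.38$, where the branch folds.

**Theorem 2.** *In Witten's model the HOS rule gives exactly one transition in $0<T\le T_f$. It is of first order, takes place at some $T_c<2\pi\sqrt2/7$, and goes from the vacuum saddle to the complex tip saddle.*

*Proof.* On this interval $S_{\rm vac}$ increases from $-\infty$, and it exceeds $-1$ at $r_0=1$. Since $T_f<2T_*$, Theorem 1 shows that $\mathrm{Re}\,S_{\rm tip}$ is decreasing and smaller than $S_{\rm disc}=-1$ throughout. The two curves cross exactly once, at $r_0>1$, with slopes of opposite sign. ∎

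### Anabalón–Ross model

In units $l=Q=1$, this model has $G=u$ and $F^2=u^6-1$ [7]. It is the case $V=u^2$, $m=0$, $d=4$ of eq.(5). We have

$$v'=\tfrac16(1+P)^{-2/3},\qquad \mu([1,s])=\frac{\sqrt3}{4\pi}(s-1)^{1/3},$$

$$\zeta=\frac{2\sqrt\pi\,\Gamma(\frac23)}{\Gamma(\frac16)}\approx0.862,\qquad T_*=\frac{2\pi}{3\zeta}\approx2.43 .$$

Euler's integral and the connection formula at infinity [19] give

$$L(k)=\zeta\,k^{-1/3}\,{}_2F_1\!\left(\tfrac23,\tfrac23;\tfrac76;-k^{-2}\right),\tag{14}$$

$$\Pi(k)=\frac{\pi k}{3}\,{}_2F_1\!\left(\tfrac12,\tfrac23;1;-k^2\right)=T_*\,{}_2F_1\!\left(\tfrac12,\tfrac12;\tfrac56;-k^{-2}\right)-\sqrt3\,L(k).\tag{15}$$

A formula equivalent to eq.(14) appears in [8].

**Theorem 3.** *In the Anabalón–Ross model:*

*(a) The vacuum saddle exists for all $T>0$ and has no fold. Its entropy is real, $dS_{\rm vac}/dT<-1$, and $S_{\rm vac}+T$ decreases to $\zeta$ as $T\to\infty$.*

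*(b) The tip saddle exists for all $T\neq2T_*$. At $2T_*$ its entropy has a double pole,*

$$S_{\rm tip}\simeq-\frac{(35+18\sqrt3\,i)\,\zeta^3}{2\,(T-2T_*)^2}.\tag{16}$$

*For $T>2T_*$, $\mathrm{Re}\,S_{\rm tip}$ increases from $-\infty$ to $+\infty$, with slope tending to $1$.*

*(c) The HOS rule gives exactly one transition, of first order, at some $T_c>2T_*$. The tip saddle dominates for $T<T_c$ and the vacuum saddle for $T>T_c$. The disconnected surface never dominates.*

**The vacuum branch.** Rotating $L\to iL$ in eq.(14) means setting $c=p\,e^{-3\pi i/2}$ with $p>1$. Then

$$T=T_{\rm vac}(p)\equiv\zeta\,p^{-1/3}\,{}_2F_1\!\left(\tfrac23,\tfrac23;\tfrac76;p^{-2}\right),\qquad \frac{dS_{\rm vac}}{dT}=-p .\tag{17}$$

All coefficients of the series are positive, and it diverges as $(p-1)^{-1/6}$. So $T$ grows monotonically from $0$ to $\infty$ as $p$ decreases from $\infty$ to $1$.

The turning point is $u_0=-ir_0$, with $p^2=1+r_0^6$. Substituting $u=-ir$ shows that $-S_{\rm vac}$ is the real integral (1) for $\tilde G=r$, $\tilde F^2=r^6+1$. As $r_0\to0$ we have $(p-1)T\to0$, and therefore

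$$\lim_{T\to\infty}(S_{\rm vac}+T)=\lim_{r_0\to0}W=2\int_0^\infty r\left(1-\frac{r^3}{\sqrt{1+r^6}}\right)dr=\zeta .$$

This proves (a).

The same real integral gives $S_{\rm vac}<r_0^2$. At $r_0=1$, the bound ${}_2F_1(\frac23,\frac23;\frac76;x)\le(1-x)^{-2/3}$ gives $T\le\sqrt2\,\zeta<1.22$. Combining this with the slope in eq.(17), we obtain

$$S_{\rm vac}>\zeta-T\quad\text{for all }T,\qquad S_{\rm vac}<-1\quad\text{for }T>3.22 .\tag{18}$$

**The tip branch beyond the pole.** By eqs.(7), (14) and (15), $L$ is analytic at $z=0$ in the variable $z=k^{-1/3}$:

$$L=2iT_*-(1+2\sqrt3\,i)\,\zeta z+O(z^6),\qquad c=-z^{-3}.$$

The form $c\,dL$ has no residue, so $S$ is meromorphic, with the pole (16). Passing above or below $T=2T_*$ gives the same result.

For $T$ slightly larger than $2T_*$, the sign of $z$ is reversed. We write $z=-k^{-1/3}$ with $k\in Q_4$. On this new sheet,

$$c=k,\qquad \hat L(k)=2i\,\Pi(k)+(1+4\sqrt3\,i)\,L(k).$$

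The boundary behaviour of $\hat L$ in $Q_4$ is as follows.

- For real $k>0$, $\mathrm{Re}\,\hat L=L(k)>0$.
- Near $k=0$, $\hat L\simeq\frac23(1+4\sqrt3\,i)\,k\log(1/k)$, which has positive real part in $Q_4$.
- For $k=-ip$ with $p<1$, eq.(15) gives $i\Pi>0$. Eq.(8) gives $\mathrm{Re}\,L>0>\mathrm{Im}\,L$. Hence $\mathrm{Re}\,\hat L>0$.
- For $k=-ip$ with $p>1$, $L=e^{i\pi/6}\,T_{\rm vac}(p)$ and $\Pi+\sqrt3L$ is real. Hence $\mathrm{Re}\,\hat L=-\frac{\sqrt3}{2}T_{\rm vac}(p)<0$.
- Near $k=-i$, $\hat L\simeq(3+4\sqrt3\,i)\,T_*\,(1+k^2)^{-1/6}$.

The Lemma applies with $a_1=\infty$ and $a_2=-i$. It gives a single regular curve, on which $T$ grows from $2T_*$ to $\infty$. Along it $-\mathrm{Im}\,c$ is positive and tends to $1$. Eq.(4) then proves (b).

**Comparison of the branches.** For $T>2T_*$, $\mathrm{Re}\,S_{\rm tip}$ increases from $-\infty$ to $+\infty$. On the same range $S_{\rm vac}$ decreases and, by eq.(18), is smaller than $S_{\rm disc}$. The two cross exactly once, with slopes of opposite sign. In view of Theorem 1 and eq.(18), statement (c) follows once we show that

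$$\mathrm{Re}\,S_{\rm tip}+T<\zeta\qquad\text{for }0<T<2T_* .\tag{19}$$

The left side tends to $-1$ and $-\infty$ at the two ends. At a stationary point, eq.(4) gives $\mathrm{Im}\,c=1$, and there the left side equals $\mathrm{Re}\,W(c)$. It is therefore enough to bound $\mathrm{Re}\,W$ on the line $c=-x+i$, $x>0$.

Define

$$w(c)=-\int_0^c\ell\,dc'=4\left[\log(2\sinh\eta)-\eta\coth\eta\right],\qquad h(\epsilon)=\sup_{x\ge0}\mathrm{Re}\,w(-x+i\epsilon),\quad 0<\epsilon<1 .$$

We have $h(0^+)=0$, because $\mathrm{Re}\,w\le0$ on the negative axis and $\ell$ is bounded for $\mathrm{Im}\,c\le\frac12$. Eqs.(2) and (6) give $W+1=\int d\mu(s)\,w(c/\sqrt s)$. Hence, on our line,

$$\mathrm{Re}\,W+1\le\int d\mu(s)\,h(s^{-1/2})=\frac{\sqrt3}{4\pi}\int_0^1h'(\epsilon)\,(\epsilon^{-2}-1)^{1/3}\,d\epsilon .\tag{20}$$

Now $\partial_x\mathrm{Re}\,w=\mathrm{Re}\,\ell$ is positive at $x=0$, and $\mathrm{Re}\,w\to-\infty$ as $x\to\infty$. The supremum is thus attained at a point where $\ell=i\sigma$ with $\sigma$ real. The function $h$ is locally Lipschitz, and $h'=\partial_\epsilon\mathrm{Re}\,w=\sigma$ almost everywhere.

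Write $\eta=\alpha-i(\pi-b)$, with $\alpha>0$ and $0<b<\pi/2$. The condition $\ell=i\sigma$ and the definition of $\epsilon$ read

$$(\pi-b)\tan b=\alpha\coth\alpha,\qquad \sigma=\frac{4\alpha}{\sinh\alpha\,\sin b},\qquad \epsilon=\frac{\cosh\alpha\,\sin b}{\sinh^2\alpha+\sin^2b}.$$

Together they imply

$$\frac\sigma\epsilon=4\alpha\coth\alpha+4(\pi-b)^2\,\frac{\tanh^3\alpha}{\alpha}.\tag{21}$$

We need three estimates.

1. The function $(\pi-b)\tan b$ is increasing, and it is smaller than $1$ at $b=0.34$. Since $\alpha\coth\alpha>1$, we have $b>0.34$. Hence $\sigma<4/\sin0.34<12$.

2. We have $\sinh\alpha\le1/|c|\le1/\epsilon$. The function $\alpha\coth\alpha$ increases, while $\alpha\coth\alpha-\log\sinh\alpha$ decreases. Hence
$$\alpha\coth\alpha\le\log(1/\epsilon)+\sqrt2\,\log(1+\sqrt2)<\log(1/\epsilon)+\tfrac54 .$$

3. The function $\tanh^3\alpha/\alpha$ increases until $\sinh2\alpha=6\alpha$, which happens between $1.41$ and $1.42$. Its maximum is below $\tanh^3(1.42)/1.41<\frac12$. For $\alpha\le1$, the last term of eq.(21) is below $4(\pi-0.34)^2\tanh^31<13.9$. For $\alpha\ge1$ we have $b>0.45$, since $(\pi-0.45)\tan0.45<\coth1$. The term is then below $2(\pi-0.45)^2<14.5$.

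It follows that

$$h'(\epsilon)\le\min\left\{12,\ \epsilon\left(19.5+4\log\tfrac1\epsilon\right)\right\}.$$

On $(0,\frac12)$ we use the second bound, with $(\epsilon^{-2}-1)^{1/3}<\epsilon^{-2/3}$. On $(\frac12,\frac34)$ and $(\frac34,1)$ we use the first bound and the concavity of the cube root. The mean values of $\epsilon^{-2}-1$ on these two intervals are $\frac53$ and $\frac13$. The integral in eq.(20) is then at most

$$\tfrac34\,2^{-4/3}\,(22.5+4\log2)+3\left[\left(\tfrac53\right)^{1/3}+\left(\tfrac13\right)^{1/3}\right]<7.53+5.64=13.17 .$$

Hence $\mathrm{Re}\,W<0.82<\zeta$. This proves eq.(19) and completes the proof of Theorem 3. ∎

## Summary and conclusions

We have followed the slab saddles of confining backgrounds to real time separation. A positive representation of the width, eq.(6), fixes the sign of $\mathrm{Re}\,L$ on the boundary of a quadrant, and this determines the saddles inside it. Throughout our class, the surface that is unstable for space-like slabs becomes a regular complex saddle. For $T<2T_*$ it lies below the disconnected surface, and its area diverges according to eq.(13).

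This changes the picture proposed in [7–9]. Under the HOS rule, the first transition of Witten's model ends on a connected complex surface. The Anabalón–Ross model has a single transition, and the vacuum saddle dominates only at late times. If one keeps the vacuum saddle alone, Witten's model has a fold, while the Anabalón–Ross model has none and $S\simeq\zeta-T$ at late times. Both models confine, so a fold of this branch is not a necessary consequence of confinement.

The Corollary shows that the HOS rule does not by itself ensure the conformal short-time limit. Either that limit fails for the tEE of these theories, or the rule needs a further condition that removes both the tip saddle and the disconnected one. We have not derived the tEE from the field theory, so we do not claim that the singularity at $2T_*$ is present there.

We have not followed the vacuum saddle of Witten's model past its fold. Nor have we followed the tip saddle past $2T_*$, except in the Anabalón–Ross model.
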